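\documentclass[11pt]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sq}{Sq}

\title[Lines on a quadric and symplectic fillings]{Lines on a quadric and symplectic fillings of unit cotangent bundles of spheres}
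\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a symplectically aspherical filling of the unit cotangent bundle of $S^{2d+1}$, $d\geq 1$, is diffeomorphic to the disk cotangent bundle. The filling is inserted into a complex quadric, where lines have the least possible area and cannot bubble. Its topology then follows from one count of lines and the cohomology ring of a $2$-sphere bundle.
\end{abstract}

\maketitle

\section{Introduction}

We study how far a contact manifold determines the smooth topology of its symplectic fillings. Fillings are understood in the strong sense. Thus a \textit{symplectic filling} of a cooriented contact manifold $(Y,\xi)$ is a compact connected symplectic manifold $(W,\omega)$ with boundary $Y$, such that near $Y$ the form $\omega$ has a primitive which restricts to a positive contact form for $\xi$ and whose Liouville vector field points outward. The filling is \textit{symplectically aspherical} if every $2$-sphere in $W$ has area zero.

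By the theorem of Eliashberg--Floer--McDuff \cite{McD91}, every symplectically aspherical filling of the standard contact sphere is diffeomorphic to a ball. Barth--Geiges--Zehmisch \cite{BGZ} extended this uniqueness to many boundaries of subcritical Stein manifolds. For unit cotangent bundles, uniqueness was proved for $ST^*S^2$ by McDuff \cite{McD90}, and for $ST^*T^n$ by Bowden--Gironella--Moreno \cite{BGM} and Geiges--Kwon--Zehmisch \cite{GKZ}. Zhou \cite{Zho} has recently treated Liouville fillings of $ST^*\RP^n$ with Rabinowitz Floer homology.

Our subject is the following theorem of Kwon--Oba \cite{KO} and Bimmermann--Stratmann--Zehmisch \cite{BSZ}. It was first obtained by Kwon--Zehmisch \cite{KZ} for fillings that contain a suitable complex hypersurface.

\begin{theorem}\label{thm: main}
Let $d\geq 1$. Every symplectically aspherical filling $(W,\omega)$ of $(ST^*S^{2d+1},\xi_{\can})$ is diffeomorphic to $DT^*S^{2d+1}$.
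\end{theorem}

All three papers start from the Lagrangian sphere in $\C^{d+1}\times\CP^d$ of Audin--Lalonde--Polterovich \cite{ALP}. They study holomorphic spheres with incidence conditions in a compactification or partial compactification of this space. The main work is to exclude bubbling, after which \cite[Lemma 3.1 and Proposition 2.1]{KZ} convert a degree one evaluation map into the diffeomorphism type.

We start instead from the real sphere in a complex quadric, and use the space of all spheres in the class of a line. These have the least possible area, so there is no bubbling to analyze, and no auxiliary hypersurface or plurisubharmonic function is needed. The only enumerative input is that one line passes through a general point and meets a given line (Section~\ref{sec: moduli}). In Section~\ref{sec: topology} this count gives simple connectivity and, together with the Leray--Hirsch theorem, the homology of $W$. Apart from algebraic topology, we quote only transversality and compactness for simple holomorphic spheres and the $h$-cobordism theorem.

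Closing up a filling and studying the spheres in the result goes back to McDuff \cite{McD90, McD91}. Ghiggini--Niederkr\"uger \cite{GN} use lines in $\CP^n$ and their universal family in this way. Our calculation in Section~\ref{sec: algebra} is an elementary form of the associativity of the quantum product in degree one. It is modeled on Beauville's computation \cite{Bea} of quantum products of primitive classes from the variety of lines, which we run backwards to show that such classes do not exist. The final $h$-cobordism is that of \cite{KZ}, and we include the argument.

\section{The moduli space of lines}\label{sec: moduli}

Throughout, $n=2d+1$ and $Y=ST^*S^n$, and $(W,\omega)$ is a symplectically aspherical filling of $(Y,\xi_{\can})$. Since $n\geq 3$, the manifold $Y$ is simply connected.

\subsection{A closed symplectic manifold built from the quadric}

Consider
\[
Q=\{z_1^2+\dots+z_{n+1}^2=z_0^2\}\subset\CP^{n+1},\qquad
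\Sigma=Q\cap\{z_0=0\},\qquad L=Q\cap\RP^{n+1},
\]
with the Fubini--Study form for which lines have area $1$. The real locus $L$ is a Lagrangian $n$-sphere disjoint from $\Sigma$. The points of $Q$ are the points $[\sqrt{1-s^2}:v+isw]$ with $v,w\in\R^{n+1}$ orthonormal and $0\leq s\leq 1$. Here $L=\{s=0\}$ and $\Sigma=\{s=1\}$, and increasing $s$ deformation retracts $Q\setminus L$ onto $\Sigma$.

The contact form that $W$ induces on $Y$ is also induced by a fiberwise star-shaped neighborhood $N$ of the zero section of $T^*S^n$. After multiplying $\omega$ by a small constant, we may regard $N$ as a Weinstein neighborhood of $L$ in $Q\setminus\Sigma$. Replacing $N$ by $W$ gives a closed symplectic $2n$-manifold $(X,\Omega)$, where
\[
X=K\cup_Y W,\qquad K=Q\setminus\Int N.
\]
The inclusion $\Sigma\subset K$ is a homotopy equivalence.

\begin{lemma}\label{lem: area}
The area of any $2$-sphere in $X$ equals its intersection number with $\Sigma$. In particular, it is an integer.
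\end{lemma}

\begin{proof}
For a sphere in $K$ this holds because $\Sigma$ is a hyperplane section of $Q$. For a sphere in $W$ both numbers vanish. An arbitrary sphere is homologous to a sum of spheres of these two kinds: as in \cite[Section 3.4.3]{KZ}, make it transverse to $Y$, cut it along $Y$, and close up the pieces with disks in $Y$.
\end{proof}

\subsection{The moduli space and its universal family}\label{sec: lines}

Let $\langle\,\cdot\,,\cdot\,\rangle$ be the symmetric bilinear form defining $Q$. The line through two distinct points of $Q$ lies in $Q$ exactly when they are orthogonal. Fix a line $\ell\subset\Sigma$ and a point $q\in\Sigma$ such that $\langle q,\cdot\,\rangle$ does not vanish identically on $\ell$. Then $q\notin\ell$, and $\langle q,\cdot\,\rangle$ has a single, simple zero on $\ell$. Hence there is exactly one line $m\subset Q$ that passes through $q$ and meets $\ell$, and it lies in $\Sigma$.

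Let $J$ be an $\Omega$-compatible almost complex structure on $X$ that is standard on $K$. Let $\widetilde{\M}$ be the space of $J$-holomorphic maps $\CP^1\to X$ in the homology class $[m]$. With $G=\mathrm{PSL}(2,\C)$, put
\[
\M=\widetilde{\M}/G,\qquad \U=\widetilde{\M}\times_G\CP^1,\qquad \U_2=\U\times_{\M}\U.
\]
Evaluation at the marked points defines $\ev\colon\U\to X$ and $\ev_2\colon\U_2\to X\times X$.

\begin{lemma}\label{lem: moduli}
For generic $J$, the space $\M$ is a closed orientable manifold of dimension $4n-6$, and $\U\to\M$ is a $\CP^1$-bundle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: area}, every non-constant $J$-holomorphic sphere has area at least $1$, which is the area of $m$. So the class $[m]$ contains no multiple covers and no stable maps with several components. By Gromov compactness \cite[Chapter 5]{MS}, $\M$ is compact.

A sphere in $\M$ that lies in $K$ is a line of $Q$. Since $Q$ is homogeneous, the restriction of $TQ$ to it is a sum of line bundles of non-negative degree, so it is Fredholm regular \cite[Lemma 3.3.1]{MS}. Every other sphere in $\M$ meets $\Int W$, and for $J$ generic on this open set all simple spheres that meet it are regular \cite[Sections 3.1 and 3.2]{MS}. Thus $\widetilde{\M}$ is an oriented manifold of dimension $2n+2c_1([m])=4n$, on which the connected $6$-dimensional group $G$ acts freely and properly.
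\end{proof}

We fix such a $J$, and an orientation of $\M$.

\begin{lemma}\label{lem: count}
The map $\ev_2$ is transverse to $\{q\}\times\ell$, and $\ev_2^{-1}(\{q\}\times\ell)$ is a single point.
\end{lemma}

\begin{proof}
A sphere in $\M$ that passes through $q$ and meets $\ell$ meets $\Sigma$ in two distinct points. Since $[m]\cdot\Sigma=1$, positivity of intersections forces it to lie in $\Sigma$. It is then a line, and so it is $m$. Near $m$, the space $\M$ is the space of lines of $Q$. Therefore $\ev_2$ identifies a neighborhood of the point in question with an open subset of the hypersurface $\{\langle x,y\rangle=0\}\subset Q\times Q$. This hypersurface is transverse to $\{q\}\times\ell$ because the zero of $\langle q,\cdot\,\rangle$ on $\ell$ is simple.
\end{proof}

\begin{remark}
The spheres of \cite{KZ, BSZ, KO} lie in the class $C$ of a compactified line of $\C^{d+1}$. If $D$ denotes the class of a line of $\CP^d$, one has to exclude the splitting $C=(C-D)+D$. This step is delicate, and we could not follow it in the arXiv versions of \cite{KO} and \cite{BSZ} that we read. In \cite{KO} both classes are given area $1$, but the first factor must contain a closed ball of capacity $1$, which forces $C$ to have larger area. In \cite{BSZ} one needs a plurisubharmonic function on the complement of the closure of $\{z\cdot w=0\}$ whose minimum locus is the Lagrangian sphere. That complement, however, contains the holomorphic disk $z=(t,0,\dots,0)$, $w=[1:0:\dots:0]$, $1\leq|t|\leq\infty$, whose boundary lies on the sphere. In the quadric the question does not arise.
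\end{remark}

\section{Topology of the filling}\label{sec: topology}

\subsection{The fundamental group}

We use a variant of the covering argument in \cite{BGZ, KZ}.

\begin{proposition}\label{prop: pi1}
The filling $W$ is simply connected.
\end{proposition}

\begin{proof}
By van Kampen's theorem $\pi_1X=\pi_1K*\pi_1W$, so it suffices to show that $\pi_1X$ is trivial. Let $E\to X\times X$ be the covering whose fiber over $(x,y)$ is the set of homotopy classes of paths from $x$ to $y$. Joining the two marked points by a path in $\CP^1$ lifts $\ev_2$ to a map $\U_2\to E$. The sphere $\{q\}\times\ell$ has $|\pi_1X|$ disjoint lifts to $E$, and dragging $q$ around loops shows that they are all homotopic. They therefore have the same mod $2$ intersection number with the closed manifold $\U_2$. By Lemma~\ref{lem: count}, this number is non-zero for exactly one lift. Hence there is only one lift.
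\end{proof}

\subsection{A product rule on the universal family}\label{sec: algebra}

Take coefficients in $\F=\Q$ or a finite prime field. Let $h,\lambda,p\in H^*(X)$ be the Poincar\'e duals of $\Sigma$, $\ell$ and a point. Then $\lambda h=p$, and $h^n=2p$ because $\Sigma$ has degree $2$.

The class $\sigma=\ev^*h$ has degree $1$ on each fiber of $\U\to\M$. By the Leray--Hirsch theorem, for each $x\in H^*(X)$ there are unique classes $I(x),R(x)\in H^*(\M)$ with
\[
\ev^*x=I(x)\,\sigma+R(x).
\]
The class $I(x)$ is the integral of $\ev^*x$ along the fibers. Hence $I(p)I(\lambda)$ is the integral of $\ev_2^*(p\times\lambda)$ along the fibers of $\U_2\to\M$. By Lemma~\ref{lem: count} it evaluates to $\pm1$ on $[\M]$, and so
\begin{equation}\label{eq: count}
I(p)I(\lambda)\neq0.
\end{equation}
Expand either factor of $\ev^*(xy)=\ev^*x\,\ev^*y$ and take the coefficient of $\sigma$. This gives two forms of a product rule:
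\begin{align}
I(xy)&=I(xh)I(y)+I(x)R(y),\label{eq: rule1}\\
I(xy)&=I(x)I(yh)+R(x)I(y).\label{eq: rule2}
\end{align}

\begin{lemma}\label{lem: key}
Let $a,b\in H^*(X)$ be homogeneous classes with $ab=p$ and $a^2=ah=b\lambda=0$.
\begin{enumerate}
\item The class $bh$ is non-zero.
\item If $\F=\Q$ and $b$ has even degree, then $b^2$ is not divisible by $h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $ah=0$, rule \eqref{eq: rule1} gives $I(a)R(a)=I(a^2)=0$ and $I(a)R(b)=I(p)$. Multiply \eqref{eq: rule2} on the left by $I(a)$, first with $x=a$ and then with $(x,y)=(b,\lambda)$. Using \eqref{eq: count}, we obtain
\begin{align}
I(a)^2I(yh)&=I(a)I(ay)\quad\text{for all }y,\label{eq: first}\\
I(a)I(b)I(p)&=-I(p)I(\lambda)\neq0.\label{eq: second}
\end{align}
In particular $I(a)^2I(bh)=I(a)I(p)\neq0$, which proves (1).

In (2) all classes have even degree, so \eqref{eq: rule1} gives
\[
I(a)^2I(b^2)=I(a)^2I(bh)I(b)+I(a)^2I(b)R(b)=2\,I(a)I(b)I(p)\neq0.
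\]
On the other hand, $I(a)^2I(yh^2)=I(a)I(ayh)=0$ for every $y$ by \eqref{eq: first}.
\end{proof}

\begin{remark}
The parity of $n$ has not been used so far. Thus Proposition~\ref{prop: pi1} holds for all $n\geq3$, a result announced in \cite{KO}.
\end{remark}

\subsection{The homology of the filling}

Since $n$ is odd, the bundle $Y\to S^n$ has a section $S\subset Y$. Hence $Y$ has the integral homology of $S^{n-1}\times S^n$, and $[S]$ generates $H_n(Y;\Z)$.

\begin{lemma}\label{lem: onto}
The map $H_*(Y;\Z)\to H_*(W;\Z)$ is onto, and $W$ has the integral homology of $S^{n-1}$ or of $S^n$.
\end{lemma}

\begin{proof}
We claim that $H^*(W,Y)\to H^*(W)$ is zero for every $\F$. If not, Lefschetz duality gives two homogeneous classes in $H^*(W,Y)\cong H^*(X,K)$ whose images $a,b\in H^*(X)$ satisfy $ab=p$. We may assume that $\deg a\geq n$. Both $a$ and $b$ vanish on $K$, which contains $\Sigma$ and $\ell$, so $ah=bh=b\lambda=0$. Moreover $a^2=0$. This is clear if $\deg a>n$, or if $\deg a=n$ and $\F\neq\F_2$, since $n$ is odd. In the remaining case $a^2=\Sq^na=\Sq^1\Sq^{n-1}a$, which vanishes because $X$ is orientable. This contradicts Lemma~\ref{lem: key}(1) and proves the claim.

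We thus have an exact sequence
\[
0\to H^*(W)\to H^*(Y)\to H^{*+1}(W,Y)\to0.
\]
The outer terms have the same total dimension by duality, so $\dim H^*(W)=2$ for every $\F$. By the universal coefficient theorem, $H_*(W;\Z)$ is free of rank $2$. The map $H_*(Y;\Z)\to H_*(W;\Z)$ is onto modulo every prime, and hence onto. As it kills $[Y]$, the generator of positive degree has degree $n-1$ or $n$.
\end{proof}

\begin{lemma}\label{lem: exclude}
The filling $W$ does not have the homology of $S^{n-1}$.
\end{lemma}

\begin{proof}
Suppose that it does, and take $\F=\Q$. For $k\leq n$ we have
\[
H^k(X,\Sigma)\cong H^k(W,Y)\cong H_{2n-k}(W)=0.
\]
So restriction $H^k(X)\to H^k(\Sigma)$ is an isomorphism for $k\leq n-1$. The quadric $\Sigma$ has even complex dimension $n-1$. Its even Betti numbers are therefore all equal to $1$, except for the middle one, which is $2$.

Let $n\geq5$. By Poincar\'e duality, $H^{n+1}(X)$ has dimension $2$, while $H^{n+3}(X)$ and $H^{2n-2}(X)$ have dimension $1$. Choose a non-zero $a\in H^{n+1}(X)$ with $ah=0$, and $b\in H^{n-1}(X)$ with $ab=p$. Then $a^2=b\lambda=0$ for degree reasons. But $b^2$ lies in $H^{2n-2}(X)=\Q\,h^{n-1}$, which contradicts Lemma~\ref{lem: key}(2).

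Let $n=3$, so that $\Sigma\cong\CP^1\times\CP^1$. Then $h=\beta_1+\beta_2$, where $\beta_i\in H^2(X)$ restricts to the generator pulled back from the $i$-th factor. Each $\beta_i$ vanishes on one of the two rulings. We can arrange that $m$ belongs to this ruling by taking $\ell$ in the other one in Section~\ref{sec: lines}. Then $I(\beta_i)=0$, so $\ev^*\beta_i^3=R(\beta_i)^3$ and $I(\beta_i^3)=0$. Since $\beta_i^3$ is a multiple of $p$ and $I(p)\neq0$, we get $\beta_i^3=0$ for $i=1,2$. It follows that $2p=h^3=3\beta_1\beta_2h=3p$, a contradiction.
\end{proof}

\subsection{Uniqueness of the diffeomorphism type}

We use the $h$-cobordism theorem in the following form \cite[Theorem 9.1]{Mil}. Let $Z$ be a compact cobordism of dimension at least $6$ from $V_0$ to $V_1$. If $Z$, $V_0$ and $V_1$ are simply connected and $H_*(Z,V_0;\Z)=0$, then $Z$ is diffeomorphic to $V_0\times[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
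By Lemmas~\ref{lem: onto} and~\ref{lem: exclude}, the inclusion $S\subset W$ is an isomorphism on integral homology. The normal bundle of $S$ in $W$ is the sum of a trivial line bundle and the vertical tangent bundle of $Y\to S^n$ along $S$, and this sum is isomorphic to $T^*S^n$. Push $S$ into the interior of $W$ and take a closed tubular neighborhood $W_0\cong DT^*S^n$.

The complement $Z=W\setminus\Int W_0$ is simply connected, by Proposition~\ref{prop: pi1} and because $S$ has codimension $n\geq3$. Its two boundary components are copies of $Y$, and $H_*(Z,\partial W_0;\Z)\cong H_*(W,W_0;\Z)=0$ by excision. Since $\dim Z=2n\geq6$, the cobordism $Z$ is a collar of $\partial W_0$. Therefore $W$ is diffeomorphic to $W_0\cong DT^*S^{2d+1}$.
\end{proof}

\end{document}
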